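\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Par}{\mathrm{Par}}

\begin{document}

\title[The $q$-Foulkes conjecture]{Plethysms of Hall--Littlewood functions
and the $q$-Foulkes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n$ be the graded Frobenius characteristic of the coinvariant algebra
of $S_n$. Bergeron conjectured that $(H_b\circ H_a-H_a\circ H_b)/(1-q)$ is
Schur positive whenever $a\le b$, and that its Schur coefficients increase
with $b$. At $q=0$ the first assertion is Foulkes' Conjecture. We prove both
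assertions, for all $b\ge a$ and every power of $q$, for the Schur functions
with at most $ca^{1/13}$ boxes below the first row, where $c>0$ is an absolute
constant. We also give positive formulae for the terms of lowest and highest
degree in these coefficients, and a product formula when there are three
boxes below the first row.
\end{abstract}

\maketitle

\section{Introduction}

Let $h_n$ be the complete symmetric function of degree $n$ and let $\circ$
denote plethysm. Foulkes' Conjecture \cite{Foulkes} states that
$h_b\circ h_a-h_a\circ h_b$ is Schur positive when $a\le b$. Bergeron
\cite{Bergeron} proposed a graded refinement, in which $h_n$ is replaced by
the modified Hall--Littlewood function
\[ H_n=(1-q)(1-q^2)\cdots(1-q^n)\,h_n\Bigl[\frac{Y}{1-q}\Bigr]. \]
Here $Y$ is the alphabet of variables; the notation is explained in
\S\ref{subsec:plethysm}. Since $H_n$ becomes $h_1^n$ at $q=1$, the divided
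difference
\[ F_{a,b}=\frac{H_b\circ H_a-H_a\circ H_b}{1-q} \]
is a polynomial in $q$. Its constant term is $h_b\circ h_a-h_a\circ h_b$.

The following notation is used throughout. Let $\Par(m)$ be the set of
partitions of $m$ and let $[n]=1+q+\cdots+q^{n-1}$. Fix $\mu\in\Par(m)$.
Whenever $ab-m\ge\mu_1$, set
\[ F^\mu_{a,b}(q)=\bigl\langle F_{a,b},
   s_{(ab-m,\mu_1,\mu_2,\ldots)}\bigr\rangle. \]
We call $m$ the \emph{depth} of the partition $(ab-m,\mu_1,\mu_2,\ldots)$.
The \emph{$q$-Foulkes conjecture} \cite[Conjecture 1]{Bergeron} states that
$F^\mu_{a,b}\in\N_0[q]$ if $a\le b$. The \emph{$q$-stability conjecture}
\cite[Conjecture 2]{Bergeron} states that, in addition,
$F^\mu_{a,b+1}-F^\mu_{a,b}\in\N_0[q]$.

Our main result proves both conjectures for all depths up to a fixed power of
$a$. The conjectures for unrestricted depth, which contain Foulkes'
Conjecture, are not proved here.

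\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that if $b\ge a\ge Cm^{13}$ then
\[ F^\mu_{a,b}\in\N_0[q]\qquad\text{and}\qquad
   F^\mu_{a,b+1}-F^\mu_{a,b}\in\N_0[q]. \]
\end{theorem}

Thus $b$ may be as small as $a+1$ or arbitrarily large. We have not tried to
optimize the exponent $13$.

The next theorem describes the two ends of the polynomial $F^\mu_{a,b}$.
Let $\sigma=\sum_{n\ge0}h_n$, let $e_n$ be the elementary symmetric function,
and put $Z=Y/(1-q)$ and $W=Y/(1-q)^2$. For $i\ge1$ let
\[ D_i=h_i\circ(h_1+h_2+\cdots)-(h_i+h_{i+1}+\cdots). \]
Define
\begin{align*}
U&=\frac1{1-q}\,\sigma\Bigl[\frac{\sigma[Z]-1}{1-q}-Y\Bigr]
   \sum_{i\ge2}q^{1-i}D_i[Z],\\
V_m&=\frac{q^{\binom{m+1}2+1}}{1-q}\sum_{j=3}^m
   q^{m-j}e_{m-j}[W]\,(e_{j-2}e_2-e_j)[Z].
\end{align*}
We say that a formal sum of Schur functions is \emph{positive} if each of its
coefficients is a Laurent series in $q$ with non-negative integer
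coefficients. Two Laurent series are \emph{congruent modulo $q^n$} if they
agree in all degrees less than $n$.

\begin{theorem}\label{thm:ends}
Both $(1-q)U$ and $(1-q)V_m$ are positive. If $3\le m\le a<b$ then
\begin{align*}
F^\mu_{a,b}(q)&\equiv q^a[b-a]\langle U,s_\mu\rangle
   \pmod{q^{2a-m^2}},\\
q^{(m-1)a+mb-1}F^\mu_{a,b}(q^{-1})&\equiv[b-a]\langle V_m,s_\mu\rangle
   \pmod{q^a}.
\end{align*}
\end{theorem}

In small depth there is an exact formula, and $a$ need not be large.

\begin{theorem}\label{thm:three}
If $m\le2$ then $F^\mu_{a,b}=0$. If $m=3$ and $2\le a<b$ then
\[ F^\mu_{a,b}=q(1+q)^2\,t_\mu\,s_{(b-3,a-2)}(1,q,q^2,q^3), \]
where $t_{(3)}=t_{(1,1,1)}=q$ and $t_{(2,1)}=1+q^2$.
\end{theorem}

\begin{example}
By Theorem~\ref{thm:three}, the coefficients of $s_{(3,3)}$ and $s_{(3,2,1)}$
in $F_{2,3}$ are $q^2(1+q)^2$ and $q(1+q)^2(1+q^2)$, and
\[ F^{(3)}_{2,4}-F^{(3)}_{2,3}=q^2(1+q)^2(q+q^2+q^3). \]
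These values agree with those computed in \cite[\S1]{Bergeron}. Taking $a=3$
and $b=4$, we find that the coefficient of $s_{(9,3)}$ in $F_{3,4}$ is
$q^3(1+q)^2(1+q+2q^2+q^3+q^4)$. Its constant term is zero, as Hermite
reciprocity requires.
\end{example}

\subsection*{Precursors of the main theorems}

\subsubsection*{Theorem~\ref{thm:main}}
Bergeron \cite[\S\S2--3]{Bergeron} checked his conjectures by computer for
$ab\le25$ and proved their specializations at $q=1$. The other results known
to us concern the specialization at $q=0$. Foulkes' Conjecture holds for
$a\le5$ (see \cite{CIM} and the references there), and Brion \cite{Brion}
proved it when $b$ is sufficiently large compared with $a$. The recent
preprints \cite{OpenAI6} and \cite{OpenAIquad} treat $a=6$ and $b\ge a(a-1)$,
respectively.

The closest precursor of Theorem~\ref{thm:main} is the stability theorem of
Manivel \cite{Manivel} and Bowman--Paget \cite{BowmanPaget}, recently reproved
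by Sarkar \cite{Sarkar}. It shows that the multiplicity of
$s_{(ab-m,\mu_1,\mu_2,\ldots)}$ in $h_b\circ h_a$ depends only on $\mu$ once
$a$ and $b$ both exceed $m$. In this range $F^\mu_{a,b}(0)=0$, and so Foulkes'
inequality holds with equality. Theorem~\ref{thm:main} is the graded
counterpart of this result. It needs a different argument, because the two
graded multiplicities are in general unequal as soon as $m\ge3$.

\subsubsection*{Theorems~\ref{thm:ends} and~\ref{thm:three}}
Bergeron observed in \cite[\S1]{Bergeron} that $s_{(3,3)}$ appears in
$F_{2,3}$, so that Hermite reciprocity fails in the graded setting.
Theorem~\ref{thm:three} shows that it fails whenever $2\le a<b$. In both
proofs we remove the first row of a partition by a plethystic substitution.
This is the vertex operator method applied to stable plethysms by Carr\'e and
Thibon \cite{CarreThibon}.

\subsection*{Outline of the proofs}
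In \S\ref{sec:model} we express the graded multiplicity as a polynomial in
$q^a$ and $q^b$, of degree at most $m$ in each. Theorem~\ref{thm:ends} is
proved in \S\ref{sec:ends} by computing the extreme coefficients of its
antisymmetric part. The negative terms cancel because a product of complete
symmetric functions contains its maximal constituent $h_j$, and a product of
elementary symmetric functions contains its minimal constituent $e_j$.
Theorem~\ref{thm:three} is deduced in \S\ref{sec:three}.

In \S\ref{sec:main} we treat the coefficients between the two ends. Using
Cauchy's formula, we bound them below by a multiple of the coefficients of
$([a][b+1])^{m-1}$. The general plan of treating the ends of a polynomial
exactly and its middle analytically is familiar from work on unimodality: see
for instance \cite{OdlyzkoRichmond}.

\section{Background}\label{sec:background}

\subsection{Symmetric functions and plethysm}\label{subsec:plethysm}
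Our reference is \cite[Ch.~I]{Macdonald}. We write $p_\rho$ for the power sum
labelled by the partition $\rho$, $\ell(\rho)$ for the number of parts of
$\rho$, and $z_\rho$ for the order of the centralizer of a permutation of
cycle type $\rho$. Let $f^\mu$ be the degree of the irreducible character of
$S_m$ labelled by $\mu$. Then $|\langle p_\rho,s_\mu\rangle|\le f^\mu$ for
all $\rho$.

Let $G$ be a symmetric function in $Y$, possibly of unbounded degree, whose
coefficients depend on indeterminates $q$, $A$ and $B$. We obtain $p_d[G]$ by
raising $q$, $A$, $B$ and each variable in $Y$ to its $d$th power. The map
$g\mapsto g[G]$ is the $\Q(q)$-algebra homomorphism with these values on the
power sums. We identify $Y$ with $p_1$, so that $g\circ G=g[G]$. We use the
standard identities
\begin{gather*}
\sigma[G+G']=\sigma[G]\sigma[G'],\qquad
e_n[G+G']=\sum_{j}e_{n-j}[G]e_j[G'],\\
h_n[-G]=(-1)^ne_n[G],\qquad
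h_n\Bigl[\frac1{1-q}\Bigr]=\frac1{(1-q)\cdots(1-q^n)}.
\end{gather*}
Sums and products of positive series are positive. If $G$ is positive and has
no term of degree zero in $Y$, then $s_\lambda[G]$ is positive for every
$\lambda$.

Set $(A)_j=(1-A)(1-Aq^{-1})\cdots(1-Aq^{1-j})$, with $(A)_0=1$.

\begin{lemma}\label{lemma:shift}
For $n\in\N_0$ we have $H_n[1+G]=\sum_{i\ge0}(q^n)_i\,h_i[G/(1-q)]$.
\end{lemma}

\begin{proof}
Expand $h_n[(1+G)/(1-q)]$ as $\sum_{i\le n}h_{n-i}[1/(1-q)]\,h_i[G/(1-q)]$,
and note that $(q^n)_i=0$ if $i>n$.
\end{proof}

\begin{lemma}\label{lemma:row}
If $g$ is homogeneous of degree $n$ and $n-m\ge\mu_1$ then
\[ \langle g,s_{(n-m,\mu_1,\mu_2,\ldots)}\rangle
   =\bigl\langle\sigma[-Y]\,g[1+Y],s_\mu\bigr\rangle. \]
\end{lemma}

\begin{proof}
Expansion of the Jacobi--Trudi determinant along its first row gives
$s_{(n-m,\mu_1,\ldots)}=\sum_u(-1)^uh_{n-m+u}s_{\mu/(1^u)}$. The map
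$g\mapsto g[1+Y]$ is adjoint to multiplication by $\sigma$. Hence the
left-hand side is $\sum_u(-1)^u\langle e_u\,g[1+Y],s_\mu\rangle$.
\end{proof}

\subsection{Products of $q$-integers}
The next lemma chooses the contour used in \S\ref{sec:main}.

\begin{lemma}\label{lemma:radius}
Let $m\ge4$ and $b\ge a\ge10m$. Put $L=(m-1)(a+b-1)$ and write
\[ \Psi(q)=\bigl([a][b+1]\bigr)^{m-1}=\sum_{j=0}^Lc_jq^j. \]
If $a/2\le k\le L/2$ then there exists $r$ with $1-5m/a\le r<1$ such that the
values $X$ of $[a]$ and $T$ of $[b+1]$ at $q=r$ satisfy
\[ X\ge\frac a{20m},\qquad\frac1{1-r}\le4mT,\qquad
   c_kr^k\ge\frac{X^{m-1}T^{m-2}}{16m}. \]
\end{lemma}

\begin{proof}
A product of polynomials with strictly positive log-concave coefficients has
the same property \cite[Proposition 2]{Stanley}. Thus $(c_j)$ is log-concave,
and it is clearly symmetric. Let $r_0=c_{k-1}/c_k$. Then $r_0\le1$ and
$c_jr_0^j$ is greatest at $j=k$.

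Let $g=[n]$. Then $(1-q)g'=g-nq^{n-1}$. Since $\Psi$ is a product of $2m-2$
such factors, $(1-q)\Psi'\le(2m-2)\Psi$ coefficientwise. In degree $k-1$ this
gives $kc_k\le(k+2m-3)c_{k-1}$, and so $r_0\ge1-4m/a$.

Let $X_0$ and $T_0$ be the values of $[a]$ and $[b+1]$ at $r_0$. Since
$qg'\le g^2$ coefficientwise, the probability distribution
$j\mapsto c_jr_0^j/\Psi(r_0)$ has mean at most $(2m-2)T_0$. By Markov's
inequality, at least half its mass lies on a set of at most $4mT_0$ integers.
Therefore
\[ c_kr_0^k\ge\frac{\Psi(r_0)}{8mT_0}=\frac{X_0^{m-1}T_0^{m-2}}{8m}. \]
Take $r=r_0\exp(-1/L)$. Then $1-5m/a\le r<1$, and the third inequality holds
because $r^k\ge r_0^k/2$, $X\le X_0$ and $T\le T_0$. The first holds because
$r^j\ge1/2$ for $0\le j\le a/(10m)$. Finally $L\le2m(b+1)$, so
$(1-r)T=1-r^{b+1}\ge1-\exp(-\frac1{2m})\ge\frac1{4m}$.
\end{proof}

\section{A polynomial model for $H_b\circ H_a$}\label{sec:model}

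Define
\[ S(A)=\frac1{1-q}\sum_{j\ge1}(A)_j\,h_j[Z],\qquad
   \Phi(A,B)=\sigma[-Y]\sum_{i\ge0}(B)_i\,h_i[S(A)], \]
and set
\[ M(A,B)=\langle\Phi(A,B),s_\mu\rangle,\qquad P(A,B)=M(A,B)-M(B,A). \]

\begin{proposition}\label{prop:model}
For all $a,b\in\N_0$ we have
$\Phi(q^a,q^b)=\sigma[-Y]\,(H_b\circ H_a)[1+Y]$. If $ab-m\ge\mu_1$ then
\[ M(q^a,q^b)=\langle H_b\circ H_a,s_{(ab-m,\mu_1,\ldots)}\rangle,\qquad
   F^\mu_{a,b}=\frac{P(q^a,q^b)}{1-q}. \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:shift}, $H_a[1+Y]=1+(1-q)S(q^a)$. The specialization
$A\mapsto q^a$ commutes with plethysm, so a second application of this lemma
gives the first claim. The others follow from Lemma~\ref{lemma:row}.
\end{proof}

To estimate $M$ we expand it in power sums.

\begin{definition}
A \emph{block} is a pair $(d,\rho)$, where $d\ge1$ and $\rho$ is a non-empty
partition. Its \emph{size} is $d|\rho|$. A \emph{configuration} $\gamma$
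consists of an integer $u\ge0$ and a sequence of $s\ge0$ blocks whose sizes
have sum $m-u$. With sums and products taken over the blocks of $\gamma$, set
$i(\gamma)=\sum d$, set $\omega_\gamma=1/(s!\prod dz_\rho)$, and define
\begin{equation}\label{eq:R}
R_\gamma(A,B)=(B)_{i(\gamma)}\prod_{(d,\rho)}
\frac{\prod_{l=0}^{|\rho|-1}(1-A^dq^{-dl})}
     {(1-q^d)\prod_{t=1}^{\ell(\rho)}(1-q^{d\rho_t})}.
\end{equation}
\end{definition}

Recall that $\sum_ih_it^i=\exp(\sum_dp_dt^d/d)$ and that
$h_j=\sum_{\rho\in\Par(j)}p_\rho/z_\rho$. Substituting in the definition of
$\Phi$ gives
\begin{equation}\label{eq:expand}
M(A,B)=\sum_\gamma\omega_\gamma\chi_\gamma R_\gamma(A,B),\qquad
\chi_\gamma=\Bigl\langle(-1)^ue_u\prod_{(d,\rho)}p_d\circ p_\rho,\,
s_\mu\Bigr\rangle.
\end{equation}
The absolute values of the coefficients of $e_u$ in the power sum basis have
sum $1$. Hence $|\chi_\gamma|\le f^\mu$.

\begin{lemma}\label{lemma:P}
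We have $P(A,B)=\sum_{i,j=0}^mP_{ij}(q)A^iB^j$, where $P_{ij}=-P_{ji}$. Each
$P_{ij}$ is a rational function of $q$ that is regular at $\infty$ and has a
pole of order at most $m^2$ at $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $R_\gamma$ has degree at most $m$ in each of $A$ and $B$. Its
numerator is a polynomial in $q^{-1}$ of degree at most $2\binom m2$, and its
denominator is a polynomial in $q$ with constant term $1$.
\end{proof}

From now on $O(\cdot)$ denotes a bound with an absolute implied constant.

\begin{lemma}\label{lemma:weights}
Let $m\ge1$ and $\delta=1/(10m^2)$. Then $\sum_\gamma\omega_\gamma=O(2^m)$
and $\sum_\gamma\omega_\gamma\delta^{m-s}=O(m/m!)$, where $s$ is the number of
blocks of $\gamma$.
\end{lemma}

\begin{proof}
The sum of $1/(dz_\rho)$ over the blocks of size $n$ is
$\sum_{d\mid n}1/d\le n$. Hence, for $\theta>0$, the sum
$\sum_\gamma\omega_\gamma\theta^{m-s}$ is at most the coefficient of $t^m$ in
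\[ \frac1{1-\theta t}\exp\Bigl(\sum_{n\ge1}n\theta^{n-1}t^n\Bigr). \]
For $\theta=1$ evaluate this series at $t=1/2$. For $\theta=\delta$ its value
at $t=m$ is $O(\exp(m))$, and $\exp(m)/m^m=O(m/m!)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ends}}\label{sec:ends}

\begin{proposition}\label{prop:low}
We have $P_{10}=\langle U,s_\mu\rangle$, and $(1-q)U$ is positive.
\end{proposition}

\begin{proof}
Let $S_0=S(0)=(\sigma[Z]-1)/(1-q)$. The coefficient of $A$ in $(A)_j$ is
\[ -\sum_{i=1}^jq^{1-i}=-\frac q{1-q}(q^{-j}-1). \]
Since $p_d[S(A)]$ has no term linear in $A$ when $d\ge2$, the coefficient of
$A$ in $\Phi(A,0)=\sigma[S(A)-Y]$ is
\[ -\frac{\sigma[S_0-Y]}{1-q}\sum_{i\ge1}q^{1-i}\sum_{j\ge i}h_j[Z]. \]
Using $S_0/q=S_0+(\sigma[Z]-1)/q$, we find that the coefficient of $B$ in
$\Phi(0,B)$ is
\[ -\frac{q\,\sigma[-Y]}{1-q}\bigl(\sigma[S_0/q]-\sigma[S_0]\bigr)
   =-\frac{\sigma[S_0-Y]}{1-q}\sum_{i\ge1}q^{1-i}h_i\bigl[\sigma[Z]-1\bigr]. \]
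As $D_1=0$, the first coefficient minus the second is $U$.

In degree $i$ the plethysm $h_i\circ(h_1+h_2+\cdots)$ equals $h_i$. In degree
$j>i$ it has the summand $h_{i-1}h_{j-i+1}$, which contains $h_j$. Hence $D_i$
is Schur positive. The series $S_0-Y$ is positive, since its component of
degree one is $W-Y$ and its other components are the $h_j[Z]/(1-q)$. Therefore
$(1-q)U$ is positive.
\end{proof}

\begin{proposition}\label{prop:high}
If $m\ge3$ then $P_{m,m-1}(q^{-1})=\langle V_m,s_\mu\rangle$, and $(1-q)V_m$
is positive.
\end{proposition}

\begin{proof}
Configurations with $u>0$ have degree less than $m$ in both $A$ and $B$, and
those with $i(\gamma)\le m-2$ have degree at most $m-2$ in $B$. In degree $m$
in $Y$, the coefficients of $A^mB^{m-1}$ and $A^{m-1}B^m$ in $\Phi$ may
therefore be read from
\[ (B)_m\,h_m[(1-A)W]+(B)_{m-1}\,h_{m-2}[(1-A)W]\,\frac{(A)_2\,h_2[Z]}{1-q}. \]
We have $h_n[(1-A)W]=\sum_j(-A)^je_j[W]h_{n-j}[W]$ and
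\[ (B)_n=(-1)^nq^{-\binom n2}\bigl(B^n-[n]B^{n-1}+\cdots\bigr). \]
It follows that $P_{m,m-1}$ is the coefficient of $s_\mu$ in
\[ q^{-\binom m2}\Bigl(e_{m-1}[W]\,W-[m]\,e_m[W]
   -\frac{q^{m-2}}{1-q}\,e_{m-2}[W]\,h_2[Z]\Bigr). \]
Replacing $q$ with $q^{-1}$ changes $W$ to $q^2W$ and $Z$ to $-qZ$. Since
$(1-q)W=Z$, the expression becomes
\begin{equation}\label{eq:high}
\frac{q^{\binom{m+1}2+1}}{1-q}\Bigl(q^{m-1}e_{m-1}[W]\,Z-(1-q^m)e_m[W]
+e_{m-2}[W]\,e_2[Z]\Bigr).
\end{equation}
From $W=qW+Z$ we get
\begin{align*}
(1-q^m)e_m[W]&=\sum_{j=1}^mq^{m-j}e_{m-j}[W]\,e_j[Z],\\
e_{m-2}[W]&=\sum_{j=2}^mq^{m-j}e_{m-j}[W]\,e_{j-2}[Z].
\end{align*}
On substituting these in \eqref{eq:high}, the terms with $j=1$ and $j=2$
cancel, and what remains is $V_m$. By Pieri's rule $e_{j-2}e_2-e_j$ is Schur
positive, so $(1-q)V_m$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Only the congruences remain to be proved. By Proposition~\ref{prop:model},
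\[ F^\mu_{a,b}=\sum_{i\ne j}\frac{P_{ij}(q)\,q^{ai+bj}}{1-q}. \]
The terms with $i+j=1$ have sum $q^a[b-a]P_{10}$. By Lemma~\ref{lemma:P}, the
others have order at least $2a-m^2$ at $0$. The terms with $i+j=2m-1$ have sum
$q^{ma+(m-1)b}[b-a]P_{m,m-1}$. By the same lemma, the others are rational
functions of degree at most $(m-2)a+mb-1$. Now apply
Propositions~\ref{prop:low} and~\ref{prop:high}.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

We have $H_0=1$, $H_1=p_1$ and $H_b[1]=1$. Hence $H_b\circ H_a=H_a\circ H_b$
for all $b$ when $a\in\{0,1\}$. By Proposition~\ref{prop:model}, the
polynomials $P(1,B)$ and $P(q,B)$ vanish. As $P$ is antisymmetric, it is
divisible by $(A-B)(A)_2(B)_2$, which has degree $3$ in each variable. By
Lemma~\ref{lemma:P}, $P=0$ if $m\le2$, and $P=P_{10}(A-B)(A)_2(B)_2$ if $m=3$.

Suppose that $m=3$. The only non-zero component of degree at most $3$ in any
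$D_i$ is the component $h_1h_2-h_3=(p_1^3-p_3)/3$ of $D_2$. Thus
Proposition~\ref{prop:low} gives
\[ P_{10}=\frac1{3q(1-q)}\Bigl\langle\frac{p_1^3}{(1-q)^3}-\frac{p_3}{1-q^3},
   s_\mu\Bigr\rangle=\frac{t_\mu}{q(1-q)^4[3]}, \]
and so
\[ F^\mu_{a,b}=q^{a-1}t_\mu\,\frac{[a][a-1][b][b-1][b-a]}{[3]}. \]
The theorem follows by comparison with the principal specialization
\[ s_{(b-3,a-2)}(1,q,q^2,q^3)=q^{a-2}\,\frac{[a][a-1][b][b-1][b-a]}{[2]^2[3]} \]
given by \cite[Ch.~I, \S3, Example 1]{Macdonald}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $F^\mu_{a,a}=0$, it is enough to prove that
$F^\mu_{a,b+1}-F^\mu_{a,b}\in\N_0[q]$ for all $b\ge a$. When $m\le3$ this
follows from Theorem~\ref{thm:three}. Indeed the case $b=a$ is immediate, and
if $b>a$ then inserting an entry $1$ at the start of the first row is an
injection from semistandard tableaux of shape $(b-3,a-2)$ to those of shape
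$(b-2,a-2)$ that preserves the power of $q$.

For the rest of this section let $m\ge4$ and $b\ge a\ge Cm^{13}$, where $C$ is
sufficiently large. No implied constant depends on $C$. Put
$L=(m-1)(a+b-1)$ and define Laurent polynomials
\[ Q=q^{-b}\bigl(F^\mu_{a,b+1}-F^\mu_{a,b}\bigr),\qquad
   Q^\star(q)=q^LQ(q^{-1}). \]
We must show that the coefficients of $q^k$ in $Q$ and $Q^\star$ are
non-negative for every integer $k\le L/2$. By Proposition~\ref{prop:model},
\begin{equation}\label{eq:Q}
Q=-\sum_{i=0}^m\sum_{j=1}^mP_{ij}(q)\,[j]\,q^{ai+b(j-1)}.
\end{equation}

\subsection{The extreme coefficients}

\begin{lemma}\label{lemma:ends}
If $k<a/2$ then the coefficients of $q^k$ in $Q$ and $Q^\star$ are
non-negative.
\end{lemma}

\begin{proof}
By \eqref{eq:Q} and Lemma~\ref{lemma:P}, $Q$ is congruent to $-P_{01}=P_{10}$
modulo $q^{a-m^2}$. The claim for $Q$ follows from
Proposition~\ref{prop:low}.

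Since $P_{mm}=0$, the non-zero terms of \eqref{eq:Q} have $i+j\le2m-1$. If
$i+j\le2m-2$ then $ai+b(j-1)\le(m-1)(a+b)-a$. Hence, by Lemma~\ref{lemma:P}
and Proposition~\ref{prop:high},
\[ Q^\star\equiv q^{2-2m}\langle V_m,s_\mu\rangle
   \bigl([m]-q^{b-a+1}[m-1]\bigr)\pmod{q^{a-2m}}. \]
The right-hand side has non-negative coefficients, because $(1-q)V_m$ is
positive and
\[ \frac{[m]-q^{b-a+1}[m-1]}{1-q}=\frac{q^{m-1}}{1-q}+[b-a+1][m-1].\qedhere \]
\end{proof}

\subsection{Expansion at $q=1$}
Set
\[ \kappa=2\binom m3\frac{f^\mu}{m!}. \]

\begin{proposition}\label{prop:local}
There are numbers $g_{ijl}$, depending only on $\mu$, such that
$g_{000}=\kappa$, $|g_{ijl}|=O\bigl(\kappa m^2(20m^2)^{i+j+l}\bigr)$ and
\[ F^\mu_{a,b}=\bigl([b]-[a]\bigr)\sum_{i,j=0}^{m-1}\sum_{l\ge0}
   g_{ijl}\,[a]^{m-1-i}\,[b]^{m-1-j}(1-q)^l \]
whenever $|1-q|<1/(20m^2)$.
\end{proposition}

\begin{proof}
Put $q=1-\eps$, $A=1-\eps/\xi$ and $B=1-\eps/\eta$. Thus $A=q^a$ and $B=q^b$
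correspond to $\xi=1/[a]$ and $\eta=1/[b]$. Define
$\phi(\xi,\eta,\eps)=(\xi\eta)^mM(A,B)$. We have
\[ \xi^d(1-A^dq^{-dl})
   =\eps\,q^{-dl}\bigl(1-[l]\xi\bigr)h_{d-1}(q^l\xi,\xi-\eps), \]
where $h_{d-1}(\cdot,\cdot)$ is the complete symmetric polynomial in two
variables. So \eqref{eq:R} becomes
$(\xi\eta)^mR_\gamma=(\xi\eta)^u\beta_{i(\gamma)}\prod_{(d,\rho)}v_{d,\rho}$,
where
\begin{align*}
\beta_i&=\prod_{l=0}^{i-1}q^{-l}\bigl(1-[l]\eta\bigr),\\
v_{d,\rho}&=\frac{\eps^{d-1+|\rho|-\ell(\rho)}\,\eta^{d(|\rho|-1)}}
 {[d]\prod_t[d\rho_t]}
 \prod_{l=0}^{|\rho|-1}q^{-dl}\bigl(1-[l]\xi\bigr)h_{d-1}(q^l\xi,\xi-\eps).
\end{align*}

Suppose that $|\xi|,|\eta|,|\eps|\le\delta=1/(10m^2)$. For $0\le l\le m$ we
have $|q^l-1|\le2m\delta\le1/20$. Hence $1\le|[n]|\le2m$ for $1\le n\le m$,
and $|h_{d-1}(q^l\xi,\xi-\eps)|\le d(2\delta)^{d-1}\le1$. In
$(\xi\eta)^mR_\gamma$ the displayed powers of $q^{-1}$ have total exponent at
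most $m^2$, and there are at most $2m$ factors $1-[l]\xi$ or $1-[l]\eta$, each
of modulus at most $1+2m\delta$. The product of all these is $O(1)$. The powers
of $\eps$ and $\eta$ in $v_{d,\rho}$ contribute at most $\delta^{d|\rho|-1}$.
Therefore $(\xi\eta)^mR_\gamma=O(\delta^{m-s})$. By \eqref{eq:expand} and
Lemma~\ref{lemma:weights}, $\phi$ is holomorphic near this closed polydisc, and
on it
\begin{equation}\label{eq:phi}
|\phi|=O(mf^\mu/m!).
\end{equation}
Moreover $\phi$ is a polynomial of degree at most $m$ in each of $\xi$ and
$\eta$.

At $q=1$ both $H_b\circ H_a$ and $H_a\circ H_b$ become $p_1^{ab}$. By
Proposition~\ref{prop:model}, $\phi(1/a,1/b,0)=\phi(1/b,1/a,0)$ for all large
integers $a$ and $b$. Thus $\phi(\xi,\eta,0)$ is symmetric, and
\[ g=\frac{\phi(\xi,\eta,\eps)-\phi(\eta,\xi,\eps)}{\eps(\xi-\eta)}
   =\sum_{i,j,l}g_{ijl}\,\xi^i\eta^j\eps^l \]
is holomorphic, of degree at most $m-1$ in each of $\xi$ and $\eta$. The
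formula for $F^\mu_{a,b}$ now follows from Proposition~\ref{prop:model}. On
the torus $|\xi|=\delta$, $|\eta|=|\eps|=\delta/2$, the bound \eqref{eq:phi}
gives $|g|=O(m^5f^\mu/m!)=O(\kappa m^2)$. Cauchy's inequalities give the bound
on $g_{ijl}$.

To find $g_{000}$ we work modulo the ideal $(\xi^2,\eta^2,\eps^2,\xi\eta)$.
Then
\[ v_{1,(1)}=1,\qquad v_{1,(1,1)}\equiv\eta(1+\eps),\qquad
   v_{1,(2)}\equiv\tfrac12\eps\eta,\qquad v_{2,(1)}\equiv\tfrac12\eps\xi, \]
and every other $v_{d,\rho}$ is divisible by $\eta^2$ or $\eps^2$. So a
configuration contributes only if $u=0$ and all its blocks have size $1$,
except for at most one of size $2$. Hence
\[ \phi\equiv\frac{f^\mu}{m!}\Bigl(\beta_m+\binom m2\beta_{m-1}\eta(1+\eps)\Bigr)
   +\frac{\langle p_2p_1^{m-2},s_\mu\rangle}{4\,(m-2)!}\,\eps(\xi+\eta). \]
The last summand is symmetric in $\xi$ and $\eta$. Since
$[l]\equiv l-\binom l2\eps$, we have
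\[ \beta_i\equiv1+\binom i2(\eps-\eta)
   +\Bigl(\binom i3-\binom i2^2\Bigr)\eps\eta. \]
The coefficient of $\eps\eta$ in $\beta_m+\binom m2\beta_{m-1}\eta(1+\eps)$ is
therefore
\[ \binom m3-\binom m2^2+\binom m2\Bigl(\binom{m-1}2+1\Bigr)=-2\binom m3, \]
and the coefficient of $\eps\xi$ is zero. Thus $g_{000}=\kappa$.
\end{proof}

Write $x=[a]$, $y=[b]$ and $w=[b+1]$, so that $w-y=q^b$. For $n\ge0$ put
\[ \Delta_n=w^n+(y-x)h_{n-1}(y,w),\qquad
   \Delta^\star_n=w^n+(qy-q^{b-a+1}x)h_{n-1}(qy,w), \]
where $h_{-1}=0$. Then $(w-x)w^n-(y-x)y^n=q^b\Delta_n$ and
$\Delta_n^\star(q)=q^{bn}\Delta_n(q^{-1})$. By Proposition~\ref{prop:local},
\begin{equation}\label{eq:local}
\begin{split}
Q&=\sum_{i,j,l}g_{ijl}\,x^{m-1-i}\Delta_{m-1-j}\,(1-q)^l,\\
Q^\star&=\sum_{i,j,l}g_{ijl}\,q^{(a-1)i+bj}\,x^{m-1-i}\Delta^\star_{m-1-j}\,
(1-q^{-1})^l,
\end{split}
\end{equation}
provided that $|1-q^{\pm1}|<1/(20m^2)$. The terms with $i=j=l=0$ are the
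polynomials
\[ N=\kappa x^{m-1}\Delta_{m-1},\qquad
   N^\star=\kappa x^{m-1}\Delta^\star_{m-1}. \]
Since $y-x=q^a[b-a]$ and $qy-q^{b-a+1}x=q[b-a]$, we have
\begin{equation}\label{eq:N}
N\ge\kappa\Psi\quad\text{and}\quad N^\star\ge\kappa\Psi
\end{equation}
coefficientwise, where $\Psi=(xw)^{m-1}$ is as in Lemma~\ref{lemma:radius}.

\subsection{The middle coefficients}
Fix $k$ with $a/2\le k\le L/2$, and let $r$, $X$ and $T$ be given by
Lemma~\ref{lemma:radius}. Thus
\begin{equation}\label{eq:sizes}
T\ge X\ge Cm^{12}/20,\qquad r^{-m}\le2,\qquad r^{-a}\le\exp(6m).
\end{equation}
Away from $q=1$ we need only a rough bound.

\begin{lemma}\label{lemma:minor}
If $|q|=r$ and $|1-q|\ge X^{-1/2}$ then $Q$ and $Q^\star$ are both
$O(\kappa X^{m-3/2}T^{m-2})$.
\end{lemma}

\begin{proof}
For every $n\ge1$ we have
\begin{equation}\label{eq:denom}
|1-q^n|^{-1}\le(4mT)^{n/2}.
\end{equation}
This holds by hypothesis if $n=1$, and because $(1-r)^{-1}\le4mT$ if $n\ge2$.

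Next let $d\ge1$ and let $\nu$ be a partition of $j\le m$. We claim that
\begin{equation}\label{eq:runs}
\biggl|\frac{\prod_{l=0}^{j-1}(1-q^{d(a-l)})}{\prod_t(1-q^{d\nu_t})}\biggr|
\le2^jX^{dj/2}.
\end{equation}
Cut $\{a-j+1,\ldots,a\}$ into intervals of lengths $\nu_1,\nu_2,\ldots$. The
interval of length $\nu_t$ contains a multiple $n\nu_t$, where $1\le n\le a$.
The quotient $(1-q^{dn\nu_t})/(1-q^{d\nu_t})$ is a sum of $n$ distinct
non-negative powers of $q$, so it has modulus at most $X$. If $d\nu_t=1$ then
it has modulus at most $2X^{1/2}$. In every case its modulus is at most
$2X^{d\nu_t/2}$. The unused factors in the numerator have modulus at most $2$,
and \eqref{eq:runs} follows.

For a polynomial in $B$ with complex coefficients, let $\|\cdot\|$ be the sum
of the moduli of its coefficients. This norm is submultiplicative. In each of
$R_\gamma(q^a,B)$ and $R_\gamma(B,q^a)$, at most $m$ factors involve $B$, and
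each of these has norm at most $3$.

In $R_\gamma(q^a,B)$, apply \eqref{eq:denom} to the denominators $1-q^d$, and
apply \eqref{eq:runs} to each block, taking $\nu=\rho$. In $R_\gamma(B,q^a)$,
apply \eqref{eq:denom} to the denominators $1-q^{d\rho_t}$, and apply the case
$d=1$ of \eqref{eq:runs} to $(q^a)_{i(\gamma)}/\prod_{(d,\rho)}(1-q^d)$. In
both cases the norm is at most $6^m(4mXT)^{m/2}$. By \eqref{eq:expand} and
Lemma~\ref{lemma:weights}, there is an absolute constant $K$ such that
\[ \|P(q^a,B)\|\le E,\qquad\text{where }E=f^\mu K^m(mXT)^{m/2}. \]
Hence $|Q|\le mE$ by \eqref{eq:Q}.

Now replace $q$ with $q^{-1}$ throughout. We have
$|1-q^{-n}|=r^{-n}|1-q^n|$. So the denominators in $R_\gamma$ increase in
modulus, and the product of the factors involving $a$ increases by a factor of
at most $r^{-am}$. The factors involving $B$ have norm at most $2$. The bound
$E$ is therefore replaced with $r^{-am}E$, and \eqref{eq:Q} gives
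\[ |Q^\star|\le m\,r^{L-m-b(m-1)-am}E\le m\,r^{-2a}E\le m\exp(12m)E. \]

Since $f^\mu\le\kappa m^m$, both $|Q|$ and $|Q^\star|$ are at most
$\kappa(K'm^2)^m(XT)^{m/2}$, for an absolute constant $K'$. As $m\ge4$ and
$T\ge X$, this is at most
\[ \kappa X^{m-3/2}T^{m-2}\cdot(K'm^2)^mX^{7/2-m}. \]
By \eqref{eq:sizes} and the inequality $m-7/2\ge m/8$, the last factor is at
most $(K')^m(C/20)^{-m/8}m^{42-10m}$. This is at most $16$ when $C$ is large.
\end{proof}

\begin{proposition}\label{prop:mean}
The mean values of $|Q-N|$ and $|Q^\star-N^\star|$ on the circle $|q|=r$ are
both $O(\kappa m^5X^{m-3/2}T^{m-2})$.
\end{proposition}

\begin{proof}
On this circle let $\vartheta=\max(|x|,|y|,|w|,X^{1/2})$. Then $|x|\le X$ and
$\vartheta\le T$. By Parseval's identity, each of $|x|^2$, $|y|^2$ and $|w|^2$
has mean at most $T$. Hence $\vartheta^2$ has mean at most $4T$, and
$\vartheta^{m-1}$ has mean at most $4T^{m-2}$. For $n\le m-1$, both
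$|\Delta_n|$ and $|\Delta_n^\star|$ are at most $2m\vartheta^n$.

Suppose that $|1-q|\le X^{-1/2}$. Then $|1-q^{-1}|\le2X^{-1/2}$, and
\eqref{eq:local} applies. In either series the term labelled by $(i,j,l)$ is
\[ O\bigl(\kappa m^3X^{m-1}\vartheta^{m-1}(40m^2X^{-1/2})^{i+j+l}\bigr). \]
By \eqref{eq:sizes}, $40m^2X^{-1/2}\le1/2$. Summing over
$(i,j,l)\ne(0,0,0)$ shows that $Q-N$ and $Q^\star-N^\star$ are
$O(\kappa m^5X^{m-3/2}\vartheta^{m-1})$.

On the rest of the circle $|x|\le2X^{1/2}$, so $N$ and $N^\star$ are
$O(\kappa mX^{m-3/2}\vartheta^{m-1})$, while $Q$ and $Q^\star$ are bounded by
Lemma~\ref{lemma:minor}. Taking means completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a/2\le k\le L/2$. By Cauchy's formula, Proposition~\ref{prop:mean} and
Lemma~\ref{lemma:radius}, the coefficients of $q^k$ in $Q-N$ and
$Q^\star-N^\star$ are
\[ O\bigl(r^{-k}\kappa m^5X^{m-3/2}T^{m-2}\bigr)
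   =O\bigl(m^6X^{-1/2}\kappa c_k\bigr)=O\bigl(C^{-1/2}\kappa c_k\bigr). \]
Take $C$ large enough that this is at most $\kappa c_k/2$ in absolute value.
By \eqref{eq:N}, the coefficients of $q^k$ in $Q$ and $Q^\star$ are then at
least $\kappa c_k/2>0$. Lemma~\ref{lemma:ends} deals with $k<a/2$. Hence every
coefficient of $Q$ is non-negative, and so
$F^\mu_{a,b+1}-F^\mu_{a,b}\in\N_0[q]$. Summing these differences, starting
from $F^\mu_{a,a}=0$, gives $F^\mu_{a,b}\in\N_0[q]$.
\end{proof}

\end{document}
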